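\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\C}{\mathbb C}
\newcommand{\q}{/\!/}
\newcommand{\bW}{\mathbf W_F}
\newcommand{\bS}{\mathbf S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ep}{\epsilon}
\newcommand{\LH}{{}^L\mathcal H}
\newcommand{\LL}{{}^L\mathcal L}
\newcommand{\Hsc}{\mathcal H^\vee_{\mathrm{sc}}}
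\newcommand{\Had}{\mathcal H^\vee_{\mathrm{ad}}}
\newcommand{\Lsc}{\mathcal L^\vee_{\mathrm{sc}}}
\newcommand{\Lc}{\mathcal L^\vee_c}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Lev}{\mathfrak{Lev}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Normalizers and extended quotients]{Normalizers of Levi subgroups and
extended quotients of enhanced L-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert, Moussaoui and Solleveld proved that the enhanced L-parameters of a reductive
$p$-adic group form a disjoint union of twisted extended quotients, made from the
cuspidal parameters of its Levi subgroups. We give a short proof of their theorem.

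It rests on a form of the generalized Springer correspondence in which no 2-cocycles
occur, and in which Levi subgroups are replaced by their normalizers. For connected
groups this is Lusztig's theorem, read as an equivalence of categories. For
disconnected groups it follows by passing to equivariant objects.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\cH$ be a connected reductive group over a non-archimedean local field $F$.
The local Langlands correspondence should match the irreducible smooth representations
of $\cH$ with enhanced L-parameters. The ABPS conjecture \cite{ABPS} describes these
representations by twisted extended quotients, built from supercuspidal
representations of Levi subgroups. Aubert, Moussaoui and Solleveld \cite{AMS} defined
cuspidality for enhanced L-parameters and established the same structure on the
Galois side.

To state their result, let $\Hsc$ be the simply connected cover of the derived group
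of the dual group $\cH^\vee$. Let $\zeta_\cH$ be a character of its centre which
extends the Kottwitz character of $\cH$. We write $\Phi_{e,\zeta_\cH}(\cH)$ for the
set of enhanced L-parameters with that central character,
$\Phi_{\cusp,\zeta_\cH}(\cL)$ for the corresponding set of cuspidal parameters of a
Levi subgroup $\cL$, and $W(\cH,\cL)$ for $N_\cH(\cL)/\cL$.

\begin{thmintro}\label{thm:A} \textup{(See Theorem \ref{thm:main})}\\
With $\cL$ running through the Levi subgroups of $\cH$ up to conjugacy, there is a
bijection
\[
\Phi_{e,\zeta_\cH}(\cH) \;\longleftrightarrow\;
\bigsqcup\nolimits_{\cL} \big( \Phi_{\cusp,\zeta_\cH}(\cL) \q W(\cH,\cL) \big)_\kappa .
\]
\end{thmintro}

We also prove the refinements in \cite[Theorem 9.3]{AMS}. They concern cuspidal
supports, Bernstein components, boundedness, canonicity and the triviality of $\kappa$
on certain subgroups. The character $\zeta_\cH$ is normalized there in a way that is
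not possible for every $\cH$, so we allow it to be arbitrary (Remark \ref{rem:norm}).

The main difficulty is to extend the generalized Springer correspondence to
disconnected complex reductive groups $G$. In \cite{AMS} a 2-cocycle is computed from
the classification of cuspidal local systems. It is then compared with the Clifford
cocycles of component groups and of Weyl groups, and the outcome is transferred to
quasi-Levi subgroups. Dillery and Schwein \cite{DiSc} rebuilt the theory for
disconnected groups from a Mackey formula on stacks and the Fourier transform, with an
application to rigid enhancements. Psaromiligkos and Riche \cite{PsRi} treat modular
coefficients along similar lines.

We use none of these steps. Instead we prove the following statement, where
$A_G(u) = \pi_0(Z_G(u))$.

\begin{thmintro}\label{thm:B} \textup{(See Theorem \ref{thm:equiv})}\\
There is a canonical bijection between the $G$-conjugacy classes of
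\begin{itemize}
\item pairs $(u,\rho)$, with $u \in G$ unipotent and $\rho \in \Irr A_G(u)$;
\item triples $(L,v,\sigma)$, with $L$ a Levi subgroup of $G^\circ$, $v \in L$
unipotent, and $\sigma \in \Irr A_{N_G(L)}(v)$ cuspidal on $A_L(v)$.
\end{itemize}
\end{thmintro}

Both sides are the simple objects of a category, and for connected $G$ Lusztig's
construction is an equivalence between these categories. It involves no choices, so it
commutes with all automorphisms of $G^\circ$. Therefore it matches $G$-equivariant
structures on the two sides, which proves Theorem \ref{thm:B}. Theorem \ref{thm:A}
then needs a single application of Clifford theory. It shows that $\kappa$ is the
Clifford cocycle for the centralizer and the normalizer of a maximal torus in the
centralizer of a cuspidal parameter.

Our geometric input is Lusztig's theorem for connected groups \cite{Lus}, which also
underlies the earlier proofs. From \cite{AMS} we take definitions, but no results.
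Several ideas come from elsewhere. For connected groups, the correspondence is treated
as an equivalence of categories, with cuspidal objects equivariant for the relative
Weyl group, by Gunningham \cite{Gun}. The action of that Weyl group was studied through
the normalizer of $L$ by Bonnaf\'e \cite{Bon}. The description of the relevant
endomorphism algebra by an induced representation of a finite group appears in
\cite{DiSc,PsRi}. The exact sequence \eqref{eq:arthur} is a variant of one of Arthur's
\cite{Art1}, and passing to equivariant objects is a standard device. What we add is
that these together make the disconnected case a formal consequence of the connected
one.

\section{Twisted group algebras from induced representations}

All representations are complex and finite dimensional. Let $\fN$ be a finite group,
$\fM$ a normal subgroup and $(\ep,V)$ an irreducible representation of $\fM$. Let
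$W_\ep$ be the stabilizer of the class of $\ep$ in $\fN/\fM$, and put
\[
\ind \ep = \C[\fN] \otimes_{\C[\fM]} V, \qquad \cA_\ep = \End_\fN(\ind \ep).
\]
By a \emph{symmetry} of $\ep$ we mean a pair $(n,I) \in \fN \times \GL(V)$ such that
$I \ep(m) I^{-1} = \ep(nmn^{-1})$ for all $m \in \fM$. It defines an element of
$\cA_\ep$:
\[
b(n,I) : g \otimes y \mapsto g n^{-1} \otimes Iy .
\]
These elements satisfy $b(n,I)b(n',I') = b(nn',II')$ and $b(m,\ep(m)) = 1$. The
following is classical Clifford theory.

\begin{lem}\label{lem:cliff}
\enuma{
\item The line $\C\, b(n,I)$ depends only on the image $w$ of $n$ in $W_\ep$, and
$\cA_\ep$ is the direct sum of these lines. Choosing a vector $b_w \neq 0$ in each
line identifies $\cA_\ep$ with a twisted group algebra $\C[W_\ep,\kappa]$.
\item An isomorphism $\theta : (\fN,\fM) \to (\fN',\fM')$ that carries the class of
$\ep$ to that of $\ep'$ induces an isomorphism $\cA_\ep \to \cA_{\ep'}$, compatibly
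with composition. If $\ep' = \ep$ and $\theta = \Ad(n)$, where $n$ lifts
$w \in W_\ep$, then this isomorphism is conjugation by $b_w$.
\item For $\sigma \in \Irr \fN$ containing $\ep$, put
$\tau = \Hom_\fN(\sigma,\ind \ep) = \Hom_\fM(\sigma,\ep)$. This gives a bijection
from $\Irr \fN$ to the set of $\fN$-orbits of pairs $(\ep,\tau)$ with
$\ep \in \Irr \fM$ and $\tau \in \Irr \cA_\ep$. The element $b(n,I)$ acts on
$\Hom_\fM(\sigma,\ep)$ by $f \mapsto I f \sigma(n)^{-1}$.
}
\end{lem}
\begin{proof}
(a) By Frobenius reciprocity
$\cA_\ep = \bigoplus_{n \in \fN/\fM} \Hom_\fM(V,n^{-1} \otimes V)$. Now apply Schur's
lemma.

(b) Choose a linear isomorphism $J$ with $J\ep(m)J^{-1} = \ep'(\theta m)$ and send
$b(n,I)$ to $b(\theta n,JIJ^{-1})$. As $J$ is unique up to scalars, the choice does
not matter.

(c) The multiplicity spaces of a semisimple module are precisely the simple modules of
its endomorphism algebra. The constituents of $\sigma|_\fM$ form one $\fN$-orbit, and
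by (b) the stabilizer of $\ep$ fixes every $\tau$. The formula holds because $f$
corresponds to the map $y \mapsto \sum_{g \in \fN/\fM} g \otimes f(\sigma(g)^{-1}y)$.
\end{proof}

We recall twisted extended quotients. Let a finite group $W$ act on a set $X$. Suppose
that we have twisted group algebras $\cA_x = \C[W_x,\kappa_x]$ of the stabilizers, and
\emph{connecting isomorphisms} $\cA_x \to \cA_{wx}$. These must be compatible with the
gradings and with multiplication in $W$, and be conjugation by $b_w$ when $wx = x$.
Then
\[
(X \q W)_\kappa = \{ (x,\tau) : x \in X,\ \tau \in \Irr \cA_x \} / W .
\]

\section{Lusztig's correspondence as a functor}

Let $G$ be a complex reductive group, possibly disconnected, and let
$\cU \subset G^\circ$ be its unipotent variety. Let $\cD$ be the set of pairs $(L,v)$,
where $L$ is a Levi subgroup of $G^\circ$ and $v$ is a distinguished unipotent element
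of $L$. Equivalently:
\begin{equation}\label{eq:dist}
v \in \cU \text{ and } L = Z_{G^\circ}(T) \text{ for a maximal torus } T
\text{ of } Z_G(v).
\end{equation}
In that case $T = Z(L)^\circ$. There are finitely many $G^\circ$-orbits in $\cU$ and
in $\cD$.

For $X = \cU$ or $\cD$, let $\Loc_G(X)$ be the category of families $(E_x)_{x \in X}$
of finite dimensional vector spaces with a linear $G$-action $g : E_x \to E_{gx}$, such
that the identity component of the stabilizer of $x$ acts trivially on $E_x$. An object
amounts to an equivariant local system on each orbit, or to a representation of the
component group of one stabilizer for each orbit. So the category is semisimple. The
component group for $u \in \cU$ is $A_G(u)$, and that for $(L,v) \in \cD$ is
\[
\fN_{L,v} = A_{N_G(L)}(v).
\]
As $L$ has finite index in $N_G(L)$, the group $A_L(v)$ is a normal subgroup of
$\fN_{L,v}$.

We call a representation of a group containing $A_L(v)$ \emph{cuspidal} if its
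restriction to $A_L(v)$ is a sum of irreducible cuspidal representations in the sense of
\cite[2.4]{Lus}. These exist only for distinguished $v$ \cite[2.8]{Lus}. Let
$\Loc_G^\cusp(\cD)$ be the full subcategory of families with cuspidal fibres.

For a $G^\circ$-orbit $\cO \subset \cD$ consider Lusztig's stratum
\[
Y_\cO = \{ sv : (L,v) \in \cO,\ s \in Z(L)^\circ,\ Z_{G^\circ}(s)^\circ = L \}.
\]
By \cite[3.1--3.2]{Lus} it is a smooth, locally closed subvariety of $G^\circ$, and
$p : sv \mapsto (L,v)$ is an equivariant fibration $Y_\cO \to \cO$. Its fibres are open
and dense in tori, hence connected. For $E \in \Loc_{G^\circ}^\cusp(\cD)$ and
$u \in \cU$ we put
\begin{equation}\label{eq:S}
\bS(E)_u = \bigoplus\nolimits_\cO
\mathrm H^{d(u,\cO)} \big( \IC(\overline{Y_\cO}, p^*E) \big)_u ,
\qquad d(u,\cO) = \dim Z_G(u) - \dim Z_L(v).
\end{equation}
Here $(L,v) \in \cO$, and intersection cohomology complexes start in degree $0$ and are
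extended by zero. The action of $G^\circ$ on $E$ induces one on these stalks, so we have
a linear functor
\[
\bS : \Loc_{G^\circ}^\cusp(\cD) \to \Loc_{G^\circ}(\cU).
\]

Suppose for the rest of this section that $G$ is connected. For $\eta \in \Irr A_L(v)$,
the representation $\ind \eta$ of $\fN_{L,v}$ is a local system on the orbit $\cO$ of
$(L,v)$. Then $p^* \ind \eta$ is Lusztig's local system $\pi_* \tilde{\mathcal E}$,
because his covering $\pi$ is the pullback along $p$ of $G/Z_L(v) \to \cO$. We can now
quote \cite[4.5, 6.5 and 9.2]{Lus}; for part (c) see also
\cite[Proposition 2.20]{AHJR}. We write $\cC_u$ for the conjugacy class of $u$.

\begin{thm}[Lusztig]\label{thm:lus}
Let $G$ be connected, $(L,v) \in \cD$, and $\eta \in \Irr A_L(v)$ cuspidal.
\enuma{
\item $N_G(L)$ stabilizes the $L$-conjugacy class of $(v,\eta)$. In particular
$\fN_{L,v}/A_L(v) = N_G(L)/L$.
\item For every irreducible summand $\cF$ of $p^* \ind \eta$ there is a pair
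$(u,\rho)$, with $\rho \in \Irr A_G(u)$, such that
\[
\IC(\overline{Y_\cO},\cF)|_\cU \cong \IC(\overline{\cC_u},\rho)[-d(u,\cO)].
\]
This gives a bijection from the conjugacy classes of quadruples $(L,v,\eta,\cF)$, with
$\cF$ taken up to isomorphism, to the conjugacy classes of all pairs $(u,\rho)$.
\item For exactly one $\cF$, the class $\cC_u$ is induced from the class of $v$ in $L$.
This $\cF$ has multiplicity one in $p^* \ind \eta$.
}
\end{thm}

\begin{cor}\label{cor:conn}
Let $G$ be connected.
\enuma{
\item The functor $\bS$ is an equivalence of categories.
\item Every cuspidal representation $\eta$ of $A_L(v)$, irreducible or not, has a
canonical extension $\eta^\sharp$ to $\fN_{L,v}$. If $\theta$ is an automorphism of
$(G,L,v)$ and $I$ is a linear map with $I\eta(a) = \eta(\theta a)I$ for all
$a \in A_L(v)$, then $I\eta^\sharp(n) = \eta^\sharp(\theta n)I$ for all
$n \in \fN_{L,v}$.
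}
\end{cor}
\begin{proof}
(a) As $G$ and the fibres of $p$ are connected, $\pi_1(Y_\cO)$ surjects onto
$\fN_{L,v}$. So $\sigma \mapsto p^*\sigma$ is a bijection from the irreducible
constituents of $\ind \eta$ to the above $\cF$. Thus Theorem \ref{thm:lus}.b pairs the
simple objects $\sigma$ of $\Loc_G^\cusp(\cD)$ with the simple objects $(u,\rho)$ of
$\Loc_G(\cU)$, and $\bS(\sigma)_u = \rho$. For
$u' \in \overline{\cC_u} \setminus \cC_u$, the space $\bS(\sigma)_{u'}$ is the stalk
cohomology of $\IC(\overline{\cC_u},\rho)$ in degree $\dim \cC_u - \dim \cC_{u'}$. It
vanishes by the support condition. Hence $\bS$ is a linear functor between semisimple
categories which induces a bijection on simple objects, and so it is an equivalence.

(b) First let $\eta$ be irreducible, and let $p^*\sigma$ be the summand in Theorem
\ref{thm:lus}.c. The restriction of $\sigma$ to $A_L(v)$ contains $\eta$ once, and it is
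isotypic by Theorem \ref{thm:lus}.a. By Schur's lemma there is a unique extension
$\eta^\sharp$ of $\eta$, on the same vector space, which is isomorphic to $\sigma$. In
general write $\eta = \bigoplus_i \eta_i \otimes \Hom(\eta_i,\eta)$, with $\eta_i$
irreducible, and put $\eta^\sharp = \bigoplus_i \eta_i^\sharp \otimes 1$. This is
functorial in $\eta$, and the condition in Theorem \ref{thm:lus}.c is invariant under
$\theta$. The last claim follows.
\end{proof}

\section{Disconnected groups}

Now $G$ is arbitrary again. Theorem \ref{thm:B} is the next result, applied to simple
objects.

\begin{thm}\label{thm:equiv}
The formula \eqref{eq:S} defines an equivalence
$\bS : \Loc_G^\cusp(\cD) \to \Loc_G(\cU)$. It commutes with restriction to $G^\circ$
and with isomorphisms of reductive groups, and it preserves $Z(G)$-characters.
\end{thm}
\begin{proof}
Let $X = \cU$ or $\cD$. For $E \in \Loc_{G^\circ}(X)$ and $g \in G$, let $g^*E$ be the
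family $(E_{gx})_{x \in X}$, on which $h \in G^\circ$ acts as $ghg^{-1}$. Stabilizers in
$G$ and in $G^\circ$ have the same identity component. So an object of $\Loc_G(X)$ is
the same as an object $E$ of $\Loc_{G^\circ}(X)$ together with isomorphisms
$a_g : E \to g^*E$ in $\Loc_{G^\circ}(X)$, for $g \in G$, such that
\begin{enumerate}[(i)]
\item $a_{gg'} = g'^*(a_g) \circ a_{g'}$;
\item for $g \in G^\circ$, the map $a_g$ is the given action of $g$.
\end{enumerate}
Morphisms in $\Loc_G(X)$ are the morphisms in $\Loc_{G^\circ}(X)$ that commute with
all $a_g$.

Conjugation by $g$ carries $Y_\cO$ to $Y_{g\cO}$ and commutes with $p$. Intersection
cohomology complexes and their stalks are functorial for isomorphisms of varieties.
Hence there are identifications $\bS(g^*E) = g^*\bS(E)$, natural in $E$ and compatible
with multiplication in $G$. For $g \in G^\circ$, the map $\bS(a_g)$ is by definition the
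action of $g$ on $\bS(E)$.

By Corollary \ref{cor:conn}.a, $\bS$ gives a bijection from the isomorphisms
$E \to g^*E$ to the isomorphisms $\bS(E) \to g^*\bS(E)$. Being faithful, it preserves
and reflects (i), (ii) and the condition on morphisms. So it is fully faithful for $G$,
and every $G$-structure on $\bS(E)$ comes from one on $E$. As every object of
$\Loc_{G^\circ}(\cU)$ is isomorphic to some $\bS(E)$, we have an equivalence.

The compatibilities hold by construction. Finally, if $z \in Z(G)$ and $a_z$ is a
scalar, then $\bS(a_z)$ is the same scalar.
\end{proof}

For $(L,v) \in \cD$ let $M = Z_G(Z(L)^\circ)$ be the associated quasi-Levi subgroup, and
put
\[
\fM_{L,v} = A_M(v), \qquad \fN^0_{L,v} = A_{N_{G^\circ}(L)}(v), \qquad
W^\circ = N_{G^\circ}(L)/L .
\]
We omit the subscripts when they are clear. Both $\fM$ and $\fN^0$ are normal in $\fN$,
and $\fM \cap \fN^0 = A_L(v)$ because $M \cap G^\circ = L$. For $\ep \in \Irr \fM$ we
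have the group $W_\ep$ and the algebra $\cA_\ep$ from Section 1.

\begin{thm}\label{thm:springer}
\enuma{
\item There is a canonical bijection between the $G$-conjugacy classes of pairs
$(u,\rho)$ and those of quadruples $(L,v,\ep,\tau)$, where $(L,v) \in \cD$,
$\ep \in \Irr \fM_{L,v}$ is cuspidal and $\tau \in \Irr \cA_\ep$. It commutes with
isomorphisms of groups, and $\rho$ and $\ep$ have the same $Z(G)$-character.
\item For cuspidal $\ep$, the group $W^\circ$ is normal in $W_\ep$, and $\C[W^\circ]$
embeds canonically in $\cA_\ep$. This extends to a graded isomorphism
$\C[W_\ep,\kappa] \cong \cA_\ep$ with $\kappa$ inflated from $W_\ep/W^\circ$. Given
$\kappa$, the extension is unique up to a character of $W_\ep/W^\circ$.
\item The $G$-conjugacy class of $u$ is determined by $(L,v,\ep)$ and any one
irreducible constituent of $\tau|_{W^\circ}$.
}
\end{thm}
\begin{proof}
(a) Theorem \ref{thm:equiv} turns $(u,\rho)$ into $(L,v,\sigma)$, and Lemma
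\ref{lem:cliff}.c turns $\sigma$ into $(\ep,\tau)$.

(b) By Theorem \ref{thm:lus}.a, $W^\circ = \fN^0/A_L(v)$, which is a normal subgroup of
$\fN/\fM$. Let $\ep^\sharp$ be the canonical extension of $\ep|_{A_L(v)}$ to $\fN^0$. For
every symmetry $(g,I)$ of $\ep$, Corollary \ref{cor:conn}.b gives
\begin{equation}\label{eq:nat}
I \ep^\sharp(n) I^{-1} = \ep^\sharp(gng^{-1}) \qquad (n \in \fN^0).
\end{equation}
Apply this to $(m^{-1},\ep(m)^{-1})$ with $m \in \fM$. Since $c = m^{-1}nmn^{-1}$ lies
in $\fM \cap \fN^0 = A_L(v)$, we obtain
\[
\ep^\sharp(n)\ep(m) = \ep(m)\ep^\sharp(cn) = \ep(nmn^{-1})\ep^\sharp(n).
\]
So $(n,\ep^\sharp(n))$ is a symmetry of $\ep$. Thus $W^\circ \subset W_\ep$, and
$b_w = b(n,\ep^\sharp(n))$ depends only on the image $w$ of $n$ in $W^\circ$ and is
multiplicative in $w$.

Choose basis elements $b_r$ for representatives $r$ of $W_\ep/W^\circ$, with $b_1 = 1$,
and put $b_{rw} = b_r b_w$. By \eqref{eq:nat} $b_r b_w b_r^{-1} = b_{rwr^{-1}}$, so
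$\kappa(rw,r'w') = \kappa(r,r')$. Two homogeneous bases with the same cocycle differ by
a character of $W_\ep$, which is trivial on $W^\circ$ if they agree there.

(c) Let $\tau^\circ$ be the constituent. By Lemma \ref{lem:cliff}.c, $\tau|_{W^\circ}$
is a subrepresentation of $\Hom_{A_L(v)}(\sigma,\ep^\sharp)$. Hence $\sigma|_{\fN^0}$
contains $\eta^\sharp \otimes (\tau^\circ)^*$ for some irreducible constituent $\eta$ of
$\ep|_{A_L(v)}$. This then holds for every such $\eta$, because $\fM$ permutes them
transitively and centralizes $W^\circ$. As $\bS$ commutes with restriction to
$G^\circ$, the $G$-class of $u$ contains the support of
$\bS(\eta^\sharp \otimes (\tau^\circ)^*)$.
\end{proof}

\begin{rem}\label{rem:compare}
The local system $p^* \ind \ep$ is the one called $q\pi_*(\widetilde{q\mathcal E})$ in
\cite[\S 5]{AMS}. Its equivariant endomorphism algebra is $\cA_\ep$, and by Theorem
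\ref{thm:equiv} $\tau = \Hom_{A_G(u)}(\rho,\bS(\ind \ep)_u)$. This is the formula in
\cite[Theorem 5.5]{AMS}. So we have recovered that bijection, and $(M,v,\ep)$ is the
quasi-cuspidal support of $(u,\rho)$. The same proof with $L$ in place of $M$ gives the
bijection of \cite[Theorem 4.7]{AMS}.

Our embedding of $\C[W^\circ]$ is Lusztig's. For its twist by the sign character, which
is preferred in \cite{AMS}, replace $\eta^\sharp$ by $\eta^\sharp \otimes \mathrm{sgn}$
throughout.
\end{rem}

\section{Cuspidal parameters for Levi subgroups}

Let $\LH = \cH^\vee \rtimes \bW$ and $Z = Z(\Hsc)$. We view $\cH$ as an inner twist of a
quasi-split group $\cH^*$. By \cite{Kot,Tha} inner twists correspond to characters of
$Z^{\bW}$. Let $\zeta$ be the character for $\cH$, and $\zeta_\cH$ any extension of it
to $Z$.

We record an L-parameter $\phi : \bW \times \SL_2(\C) \to \LH$ by the pair
$(\lambda,u)$, where $\lambda = \phi|_{\bW}$ and
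$u = \phi\big(1,\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\big)$. By the
theorems of Jacobson--Morozov and Kostant \cite{Kos}, this affects neither conjugacy
classes, nor component groups of centralizers, nor the notion of discreteness below.
Let $G_\lambda \subset \Hsc$ be the preimage of the image of $Z_{\cH^\vee}(\lambda)$ in
$\Had$. This reductive group contains $Z$, and
$G_\lambda^\circ = Z_{\Hsc}(\lambda)^\circ$. We regard $u$ as a unipotent element of
$G_\lambda$ and put $S_\phi = Z_{G_\lambda}(u)$. Following \cite{Art3,AMS},
$\Phi_{e,\zeta_\cH}(\cH)$ is the set of $\cH^\vee$-conjugacy classes of pairs
$(\phi,\rho)$, where $\rho \in \Irr \pi_0(S_\phi)$ has $Z$-character $\zeta_\cH$.

A \emph{Levi L-subgroup} $\LL$ is the centralizer in $\LH$ of a torus of $\cH^\vee$,
provided that it surjects onto $\bW$. Put $\cL^\vee = \LL \cap \cH^\vee$, let $\Lc$ be
its preimage in $\Hsc$, and let $\Lsc$ be the derived group of $\Lc$. The largest torus
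in $\Hsc$ that commutes with $\LL$ is $T_\cL = Z(\Lc)^{\bW,\circ}$. We need three
standard facts, see \cite[\S 3]{Bor}, \cite[\S\S 1--2]{Art2} and
\cite[Proposition 3.1]{ABPS}.
\begin{enumerate}[(L1)]
\item $\LL$ is the centralizer of $T_\cL$ in $\LH$.
\item $Z(\Lc) = Z \cdot Z(\Lc)^\circ$, and the elements of $Z(\Lc)$ with $\bW$-fixed
image in $\Had$ form the group $Z T_\cL$.
\item Conjugacy classes of Levi subgroups $\cL \subset \cH$ correspond bijectively to
conjugacy classes of those $\LL$ for which $\zeta$ is trivial on $Z \cap T_\cL$. Then
$W(\cH,\cL) \cong N_{\cH^\vee}(\LL)/\cL^\vee$. The Kottwitz character of $\cL$ is
obtained by extending $\zeta$ to $Z(\Lc)^{\bW} = Z^{\bW} T_\cL$, trivially on $T_\cL$,
and restricting to $Z(\Lsc)^{\bW}$.
\end{enumerate}
Fact (L2) holds because the character lattice of $Z(\cL^\vee)/Z(\cH^\vee)$ has a basis of
simple roots permuted by $\bW$. The claims about $\zeta$ in (L3) express the
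functoriality of Kottwitz's isomorphism for the maps
$\cH^*_{\mathrm{ad}} \leftarrow \cL^*/Z(\cH^*) \to \cL^*_{\mathrm{ad}}$.

A parameter $\phi = (\lambda,v)$ is \emph{discrete for} $\LL$ if $\LL$ is minimal among
the Levi L-subgroups that contain $\lambda(\bW)$ and $v$. The next lemma is essentially
\cite[Proposition 3.6]{Bor}.

\begin{lem}\label{lem:tori}
The map $\LL \mapsto T_\cL$ is a bijection from the Levi L-subgroups for which $\phi$ is
discrete to the maximal tori of $S_\phi$.
\end{lem}
\begin{proof}
If $\LL$ contains $\phi$, then $T_\cL$ is a torus in $S_\phi$. Conversely, a torus
$T \subset S_\phi$ lies in $G_\lambda^\circ$, so $\LL = Z_{\LH}(T)$ is a Levi L-subgroup
containing $\phi$, and $T \subset T_\cL$. Both maps reverse inclusions. By (L1) they
therefore exchange minimal Levi L-subgroups and maximal tori.
\end{proof}

Let $\cL$ be a Levi subgroup of $\cH$ and let $\phi = (\lambda,v)$ be discrete for $\LL$.
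Put $L = Z_{G_\lambda^\circ}(T_\cL)$. By \eqref{eq:dist}, $(L,v)$ lies in the set $\cD$
for $G_\lambda$. The groups from Section 3 are
\[
\fM_\phi = \pi_0(S_\phi \cap \Lc), \qquad \fN_\phi = \pi_0(N_{S_\phi}(T_\cL)).
\]
By (L1) an element normalizes $T_\cL$ if and only if it normalizes $\LL$. Since $S_\phi$
and $Z_{\cH^\vee}(\phi)$ have the same image in $\Had$, there is an exact sequence
\begin{equation}\label{eq:arthur}
1 \to \fM_\phi \to \fN_\phi \to W(\cH,\cL)_\phi \to 1 ,
\end{equation}
whose last group is the stabilizer of the $\cL^\vee$-conjugacy class of $\phi$.

Let $\Phi_{\cusp,\zeta_\cH}(\cL)$ be the set of $\cL^\vee$-conjugacy classes of pairs
$(\phi,\ep)$, where $\phi$ is discrete for $\LL$ and $\ep \in \Irr \fM_\phi$ is cuspidal
with $Z$-character $\zeta_\cH$. The group $W(\cH,\cL)$ acts on it by conjugation.

We check that these are the cuspidal parameters of $\cL$ itself. Define the subgroups
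$G_\lambda^\cL$ and $S_\phi^\cL$ of $\Lsc$ as above, but for $\LL$ instead of $\LH$. In
\cite[Definition 6.9]{AMS} an enhancement $\ep' \in \Irr \pi_0(S_\phi^\cL)$ of a
discrete $\phi$ is called cuspidal if it is cuspidal for $((G_\lambda^\cL)^\circ,v)$. By
(L3) we can choose a character $\xi$ of $Z(\Lc)$ which equals $\zeta_\cH$ on $Z$ and $1$
on $T_\cL$. Its restriction $\zeta_\cH^\cL$ to $Z(\Lsc)$ extends the Kottwitz character
of $\cL$.

\begin{lem}\label{lem:levi}
The character $\xi$ identifies $\Phi_{\cusp,\zeta_\cH}(\cL)$ with the set of cuspidal
enhanced L-parameters $(\phi,\ep')$ of $\cL$ with $Z(\Lsc)$-character $\zeta_\cH^\cL$. If
$\xi$ is $W(\cH,\cL)$-invariant, this identification commutes with conjugation by
$W(\cH,\cL)$.
\end{lem}
\begin{proof}
The groups $S_\phi \cap \Lc$ and $S_\phi^\cL$ have the same image in
$\cL^\vee_{\mathrm{ad}} = \Lc/Z(\Lc)$, namely that of $Z_{\cL^\vee}(\phi)$. Hence
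\[
B := (S_\phi \cap \Lc)\, Z(\Lc) = S_\phi^\cL\, Z(\Lc).
\]
They meet $Z(\Lc)$ in $Z T_\cL$, by (L2), and in $Z(\Lsc)$, respectively. So a
representation of either group, on which this intersection acts by $\xi$, extends
uniquely to a representation of $B$ on which $Z(\Lc)$ acts by $\xi$. Extending and
restricting gives the bijection $\ep \leftrightarrow \ep'$.

Comparing Lie algebras, we find
\[
(S_\phi \cap \Lc)^\circ = (S_\phi^\cL)^\circ\, T_\cL, \qquad
L = (G_\lambda^\cL)^\circ\, T_\cL .
\]
As $\xi$ is trivial on $T_\cL$, the first equality shows that the bijection respects
triviality on identity components. The second shows that it respects cuspidality, a
notion that is insensitive to central tori \cite[2.10]{Lus}. The construction depends
only on $\xi$, which gives the last claim.
\end{proof}

\begin{rem}\label{rem:norm}
In \cite[Theorem 9.3]{AMS}, $\zeta_\cH$ is taken trivial on $Z \cap Z(\Lc)^\circ$, and
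$\xi$ trivial on $Z(\Lc)^\circ$. By (L2) this $\xi$ is unique, hence invariant, so in that
setting our sets and actions are exactly theirs. This normalization is possible if
$\zeta = 1$. It is also possible if $\bW$ fixes $Z$, for then $\bW$ acts trivially on each
simple factor with nontrivial centre, and $Z \cap Z(\Lc)^\circ = Z \cap T_\cL$. Contrary
to \cite[Lemma 7.4.a]{AMS}, it is not always possible. The non-quasi-split unitary group
in four variables has $\zeta(-1) = -1$, and it has a Levi subgroup with
$\Lc = \mathrm S(\GL_1 \times \GL_2 \times \GL_1)$, whose centre is connected.

Although the proof below does not need it, one can always choose $\zeta_\cH$ so that every
$\cL$ has an invariant $\xi$. Treating each $\bW$-orbit of simple factors separately and
projecting to one factor, we may assume that $\Hsc$ is simple. By the above, only
$\SL_{2m}$ and $\mathrm{Spin}_{2m}$ remain, with an outer action of order two and
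$\zeta \neq 1$. By (L3) the standard $\LL$ to consider are those with a nonzero middle
block, respectively those whose $\GL$-blocks all have even size. Let $\zeta_\cH$ and $\xi$
be the restrictions of the weight $e_m$, respectively $\frac12(e_1 - e_2 + e_3 - \cdots)$.
In the first case $\xi$ is the scalar on the middle block. In the second case its
differential is $0$ or $\frac12 e_m$, and $W(\cH,\cL)$ fixes it because signs change in
pairs. In both cases $\xi$ is invariant and trivial on $T_\cL$.
\end{rem}

\section{The extended quotient theorem}

Let $x \in \Phi_{\cusp,\zeta_\cH}(\cL)$ be represented by $(\phi,\ep)$, with
$\phi = (\lambda,v)$. By \eqref{eq:arthur} its stabilizer $W_x$ in $W(\cH,\cL)$ is the
group $W_\ep$ for $\fM_\phi \subset \fN_\phi$. We put
\[
\cA_x = \cA_\ep \cong \C[W_x,\kappa_x], \qquad W_x^\circ = N_{G_\lambda^\circ}(L)/L .
\]
By Lemma \ref{lem:cliff}.b, an element $n \in N_{\cH^\vee}(\LL)$ that carries $(\phi,\ep)$
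to $(\phi',\ep')$ induces an isomorphism $\cA_\ep \to \cA_{\ep'}$, compatibly with
products. If $n$ fixes $(\phi,\ep)$, then it acts like an element of $N_{S_\phi}(T_\cL)$.
So the isomorphism is conjugation by $b_w$, where $w = n\cL^\vee$, and it is the identity
if $n \in \cL^\vee$. Thus $\cA_x$ depends only on $x$, and we have connecting isomorphisms
$\cA_x \to \cA_{wx}$. This defines the twisted extended quotients in Theorem \ref{thm:A}.

Let $\mathbf I_F$ be the inertia group. An element $z \in Z(\cL^\vee)^{\mathbf I_F,\circ}$
defines the unramified twist $z\lambda$, which equals $\lambda$ on $\mathbf I_F$ and
$z\lambda(\mathrm{Frob})$ on a Frobenius element. Twisting does not change
$Z_{\cL^\vee}(\lambda)$, so
\begin{equation}\label{eq:twist}
G_{z\lambda} \cap \Lc = G_\lambda \cap \Lc ,
\end{equation}
and we can put $zx = (z\lambda,v,\ep)$. An \emph{inertial class} $\fs^\vee_\cL$ is an orbit
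for these twists. Let $W_{\fs^\vee}$ be its stabilizer in $W(\cH,\cL)$.

The cuspidal support ${}^L\Psi(\lambda,u,\rho)$ of \cite[Definition 7.7]{AMS} is the
conjugacy class of $(Z_{\LH}(Z(L)^\circ),\lambda,v,\ep)$, where $(L,v,\ep)$ is attached to
$(u,\rho)$ by Theorem \ref{thm:springer}.a for $G_\lambda$; see Remark \ref{rem:compare}.
The \emph{Bernstein component} $\Phi_e(\cH)^{\fs^\vee}$ consists of the parameters whose
cuspidal support meets $\fs^\vee_\cL$. (The variant $\mathbf{Sc}$ in \cite{AMS} is by
definition an unramified twist of ${}^L\Psi$, so it gives the same components.)

\begin{thm}\label{thm:main}
Let $\Lev(\cH)$ represent the conjugacy classes of Levi subgroups of $\cH$.
\enuma{
\item There is a canonical bijection
\[
\Phi_{e,\zeta_\cH}(\cH) \longrightarrow \bigsqcup\nolimits_{\cL \in \Lev(\cH)}
\big( \Phi_{\cusp,\zeta_\cH}(\cL) \q W(\cH,\cL) \big)_\kappa , \qquad
(\phi,\rho) \mapsto (x,\tau),
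\]
in which $(\LL,x)$ represents ${}^L\Psi(\phi,\rho)$.
\item For every inertial class it restricts to a bijection
$\Phi_e(\cH)^{\fs^\vee} \to (\fs^\vee_\cL \q W_{\fs^\vee})_\kappa$.
\item It has the following properties, where $x = (\lambda,v,\ep)$.
\begin{itemize}
\item $\phi$ is bounded if and only if $x$ is bounded.
\item Choices enter only when $\cA_x$ is written as $\C[W_x,\kappa_x]$. This can be done
canonically on $W_x^\circ$, with $\kappa_x$ inflated from $W_x/W_x^\circ$, and is then
unique up to a character of that quotient.
\item The conjugacy class of $\phi$ is determined by $x$ and any irreducible constituent of
$\tau|_{W_x^\circ}$.
\item Let $\Gamma$ be a subgroup of $W_x \cap W_{zx}^\circ$ whose elements have
representatives in $G_\lambda \cap G_{z\lambda}$. Then $\kappa_x$ is a coboundary on
$\Gamma$.
\end{itemize}
\item If $\bW$ fixes $Z$, then the bijections for all inner twists of $\cH$ combine to a
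bijection on the set of all enhanced L-parameters for $\LH$. If $\bW$ fixes $Z(\Lsc)$, then
$\Phi_{\cusp,\zeta_\cH}(\cL)$ is the set of all $\cL$-relevant cuspidal parameters.
}
\end{thm}

In \cite[Theorem 9.3.b]{AMS} the last property in (c) is stated for $\Gamma \subset W_x$
whose whole preimage in $\Hsc$ lies in $G_{z\lambda}^\circ$. That implies our hypothesis,
because elements of $W_x$ have representatives in $G_\lambda$.

\begin{proof}
(a) Apply Theorem \ref{thm:springer}.a to every $G_\lambda$. It commutes with conjugation by
$\cH^\vee$, and the stabilizer $Z_{\cH^\vee}(\lambda)$ has the same image in $\Had$ as
$G_\lambda$. So it gives a bijection
\[
\{ (\lambda,u,\rho) \} / \cH^\vee \;\longleftrightarrow\;
\{ (\lambda,L,v,\ep,\tau) \} / \cH^\vee .
\]
By \eqref{eq:dist}, giving $L$ is the same as giving a maximal torus of
$Z_{G_\lambda}(v)$. By Lemma \ref{lem:tori}, that is the same as giving a Levi L-subgroup
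$\LL$ for which $(\lambda,v)$ is discrete.

The representations $\rho$ and $\ep$ have the same $Z$-character, and we keep only those for
which it is $\zeta_\cH$. As $\ep$ is trivial on the connected group $T_\cL$, the character
$\zeta$ is then trivial on $Z \cap T_\cL$. By (L3), $\LL$ is conjugate to the L-group of a
unique $\cL \in \Lev(\cH)$. After fixing $\LL$ in its conjugacy class, we are left with the
$N_{\cH^\vee}(\LL)$-orbits of quadruples $(\lambda,v,\ep,\tau)$. Their $\cL^\vee$-orbits are
the pairs $(x,\tau)$ with $x \in \Phi_{\cusp,\zeta_\cH}(\cL)$ and $\tau \in \Irr \cA_x$.
Dividing by $W(\cH,\cL)$ gives the twisted extended quotient. The claim about ${}^L\Psi$
holds by definition.

(b) By (a), the component corresponds to the orbits of pairs $(x,\tau)$ with
$x \in W(\cH,\cL) \cdot \fs^\vee_\cL$. Distinct translates of $\fs^\vee_\cL$ are disjoint,
so these are the $W_{\fs^\vee}$-orbits of pairs with $x \in \fs^\vee_\cL$.

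(c) Boundedness depends only on $\lambda$, which the bijection does not change. The next two
properties are parts (b) and (c) of Theorem \ref{thm:springer}.

For the last one, \eqref{eq:twist} and the hypothesis show that $\Gamma$ has the same
preimage in $N_{G_\lambda}(T_\cL)$ as in $N_{G_{z\lambda}}(T_\cL)$. Hence it has the same
preimage in $\fN_{(\lambda,v)}$ as in $\fN_{(z\lambda,v)}$. The symmetries of $\ep$ over
$\Gamma$ are thus the same for $x$ and $zx$. So the parts of $\cA_x$ and $\cA_{zx}$ with
degrees in $\Gamma$ are isomorphic as graded algebras. The latter is $\C[\Gamma]$, by Theorem
\ref{thm:springer}.b.

(d) In the first case the characters of $Z$ are precisely the Kottwitz characters of the
inner twists of $\cH$. In the second case $\zeta_\cH^\cL$ is the Kottwitz character of $\cL$,
and Lemma \ref{lem:levi} applies.
\end{proof}

\end{document}
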